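\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{Stheorem}{Stabilisation and robust tangencies}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\ruu}{\mathrm{uu}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\hgt}{ht}

\title[Nontransverse heterodimensional cycles: a short proof]{Nontransverse heterodimensional cycles: a short proof of stabilisation and robust tangencies}
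\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\'iaz and P\'erez proved that certain three-dimensional heterodimensional cycles, associated to two saddle-foci and containing a heterodimensional tangency, can be $C^r$ stabilised by means of blender-horseshoes, $r\ge 2$. When the tangency is elliptic they also obtained robust homoclinic tangencies. We give a short self-contained proof of this theorem. We unfold the tangency first and only afterwards send the return time to infinity. In a needle-shaped box crossed by the unstable manifold of one of the foci, the return maps then approach an explicit model with two affine branches. The blender-horseshoe, the robust cycle, the homoclinic relation, and the robust tangency all come from this one limit. The argument needs no spectral condition and no condition on the transition maps or on the type of the tangency.
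\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Homoclinic tangencies and heterodimensional cycles are the two obstructions to hyperbolicity singled out by Palis \cite{Pal}. When they only involve periodic orbits, a small perturbation destroys them. One would like to know when another small perturbation \emph{stabilises} them, that is, places those orbits in hyperbolic sets whose tangency or cycle persists. For tangencies of $C^2$ surface diffeomorphisms this was answered by Newhouse \cite{New}. For heterodimensional cycles the $C^1$ theory is due to Bonatti, D\'iaz, and Kiriki \cite{BD08,BDK}. It rests on blenders \cite{BD96}, and a special class of these, the \emph{blender-horseshoes}, also gives robust tangencies \cite{BD12}.

In the $C^r$ topology, $r\ge2$, D\'iaz and P\'erez \cite{DP} treated cycles between two saddle-foci in dimension three whose two-dimensional invariant manifolds are tangent (a \emph{heterodimensional tangency} \cite{DNP}). Their class of cycles, denoted by $\mathcal H^r_{\mathrm{BH}}(M)$, is defined by a linearising assumption, an inequality between the multipliers, and conditions on the Taylor coefficients of the transition maps. Their proof continues the programme of \cite{DKS} and depends on two earlier papers, one on a renormalisation scheme \cite{DPa} and one on the blender-horseshoes of its limit family \cite{DPb}.

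Li and Turaev \cite{LT} later solved the $C^r$ stabilisation problem for cycles of coindex one in any dimension, and Li \cite{Li} obtained $C^1$ robust tangencies near cycles with a nonreal central multiplier. These theories are much more general than \cite{DP}, and they are long. They use standard blenders, whose Markov partitions may have many elements, in place of blender-horseshoes.

Our purpose is to prove the full theorem of \cite{DP}, blender-horseshoes included, by a short direct argument. We work in a class $\mathcal H^r(M)\supset\mathcal H^r_{\mathrm{BH}}(M)$, defined in Section~\ref{s.setting}, where only the linearising assumption is kept.

\begin{Stheorem}
Let $r\ge2$. The cycle of every $f\in\mathcal H^r(M)$ can be $C^r$ stabilised by a blender-horseshoe having a robust homoclinic tangency.
\end{Stheorem}

In view of \cite{LT,Li}, stabilisation and robust tangencies in this generality are not new. Our contribution is the proof.

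\subsection{Our approach: unfolding before taking the limit}
Let $P$ and $Q$ be the saddle-foci, of indices two and one. We make two choices that differ from those in \cite{DPa,DP}.

First, we unfold the tangency by a small \emph{fixed} amount and then let the times spent near $P$ and $Q$ go to infinity. The errors only have to tend to zero, and no rates have to be compared. This removes the spectral condition. The expansion of the return map becomes arbitrarily strong in one direction, so the blender-horseshoe can be seen without numerical estimates. Moreover, its unstable manifold contains a surface of fixed size that crosses $W^\rs(Q)$.

Second, the reference box of the blender-horseshoe does not shrink to the tangency point. It is a thin needle, parallel to the radial segment that joins $Q$ to that point. Hence $W^\ru_\loc(Q)$ crosses the superposition region by construction, and no auxiliary homoclinic or heteroclinic orbits are needed.

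Several ingredients come from earlier work. Our model map is essentially the H\'enon-like family of \cite{DKS,DPb} in its anti-integrable limit, a regime that goes back to \cite{DN,AA}. The arithmetic condition used to select the return times is that of \cite{LT}. Irrational rotations at the foci are used to produce intersections in \cite[Section~4]{DP}. Lemma~\ref{l.fold} is a variant of the folding manifold argument of \cite[Section~4]{BD12}. We prove all of these in the form we need. The only results we quote are Kronecker's theorem and textbook facts on hyperbolic sets \cite{KH}: the cone criterion, the coding of a horseshoe, and the $C^1$ continuity of compact parts of invariant manifolds.

\subsection{Precise statement}
Throughout, $M$ is a compact boundaryless manifold of dimension three and $r\in\{2,3,\dots,\infty\}$. The \emph{index} of a transitive hyperbolic set is the dimension of its unstable bundle. Two such sets of different indices have a \emph{heterodimensional cycle} if the unstable set of each meets the stable set of the other. Two such sets of the same index are \emph{homoclinically related} if these two intersections occur and contain transverse points. A hyperbolic set has a \emph{homoclinic tangency} if one of its stable leaves meets one of its unstable leaves nontransversely. A cycle or a tangency is \emph{$C^1$ robust} if it occurs for the continuations of the sets for all $C^1$ close diffeomorphisms. It is then also $C^r$ robust.

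As in \cite{DP}, a blender-horseshoe of $g$ means a blender-horseshoe of an iterate $g^N$ (Definition~\ref{d.BH}). We identify it with its $g$-orbit.

\begin{teo}\label{t.main}
Let $r\ge2$ and let $f\in\mathcal H^r(M)$ have its cycle associated to $P$ and $Q$, of indices two and one. Arbitrarily $C^r$ close to $f$ there is a diffeomorphism $g$ having a blender-horseshoe $\Lambda_g$ of index two such that:
\begin{itemize}
\item[(i)] $\Lambda_g$ and $Q_g$ have a $C^1$ robust heterodimensional cycle;
\item[(ii)] $\Lambda_g$ and $P_g$ are homoclinically related;
\item[(iii)] $\Lambda_g$ has a $C^1$ robust homoclinic tangency.
\end{itemize}
\end{teo}

This contains \cite[Theorem~1.1]{DP}, where (i) and (ii) are obtained for $f\in\mathcal H^r_{\mathrm{BH}}(M)$ and (iii) for a subclass with elliptic tangencies. By (ii), some transitive hyperbolic set contains both $\Lambda_g$ and $P_g$, so (i) stabilises the cycle.

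\subsection*{Organisation of the paper}
Section~\ref{s.setting} fixes coordinates and puts the cycle in general position. Section~\ref{s.BH} studies the model map and is independent of the cycle. In Section~\ref{s.return} we find the model in the return maps. Theorem~\ref{t.main} is proved in Section~\ref{s.proof}.

\section{The bifurcation setting}\label{s.setting}

\subsection{The set $\mathcal H^r(M)$}\label{ss.class}
This set consists of the $C^r$ diffeomorphisms $f$ of $M$ with the following three properties.

\smallskip\noindent
\textbf{(A)} There are fixed points\footnote{The periods are also taken equal to one in \cite{DP}. For other periods one argues in the same way with the first return maps at $P$ and $Q$.} $P$ and $Q$ and $C^r$ coordinates $(w,x)\in\C\times\R$ at $P$ and $(z,y)\in\C\times\R$ at $Q$ in which $f$ is given by
\[
L_P(w,x)=(\alpha w,\lambda x),\qquad L_Q(z,y)=(\beta z,\sigma y),
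\]
where $\alpha,\beta\in\C$, $\lambda,\sigma\in\R$, $0<|\lambda|<1<|\alpha|$, and $0<|\beta|<1<|\sigma|$.

\smallskip\noindent
\textbf{(B)} The curves $W^\ru(Q)$ and $W^\rs(P)$ meet at a point $X$ where their tangent lines are different.

\smallskip\noindent
\textbf{(C)} The surfaces $W^\ru(P)$ and $W^\rs(Q)$ are tangent at a point $Y$.

\smallskip
These properties are part of the definition of $\mathcal H^r_{\mathrm{BH}}(M)$ in \cite[Section~2]{DP}.

\subsection{Transition maps}\label{ss.transitions}
Take neighbourhoods $U_P$ and $U_Q$ of $P$ and $Q$, each a product of a round disc and an interval centred at the origin. We take them so small that (A) holds on them and $\overline U_P\cup f(\overline U_P)$ is disjoint from $\overline U_Q\cup f(\overline U_Q)$. If $p$ and $L_Q^j(p)$ lie in $U_Q$, so do the intermediate iterates, and hence $f^j(p)=L_Q^j(p)$. The same holds in $U_P$.

Replacing $X$ and $Y$ by iterates, we have $X\in W^\ru_\loc(Q)=\{z=0\}$ and $Y=(w_Y,0)\in W^\ru_\loc(P)=\{x=0\}$. There are \emph{transitions} $T_1=f^{N_1}$ and $T_2=f^{N_2}$ with $T_1(X)\in W^\rs_\loc(P)=\{w=0\}$ and $T_2(Y)\in W^\rs_\loc(Q)=\{y=0\}$. Taking $X$ and $T_2(Y)$ close to $Q$ and multiplying $z$ and $y$ by constants, we can assume that
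\[
X=(0,1),\qquad T_2(Y)=(1,0),\qquad \{|z|\le4,\ |y|\le4\}\subset U_Q .
\]

The derivative of $w\circ T_1$ at $X$ is onto $\C$ and, by (B), does not vanish on the $y$-axis. After multiplying $w$ by a complex constant, it therefore has the form
\begin{equation}\label{e.T1}
D(w\circ T_1)(X)(z,y)=\kappa y+\ell(z)+i\Im(z/\omega),
\end{equation}
where $\kappa>0$, $|\omega|=1$, and $\ell\colon\C\to\R$ is real-linear. By (C), for small $w$ we can write
\begin{equation}\label{e.T2}
T_2(w_Y+w,0)=\big(Z(w),h(Z(w))\big),\quad Z(0)=1,\quad h(1)=0,\quad Dh(1)=0,
\end{equation}
where $Z$ is a local $C^r$ diffeomorphism of $\C\simeq\R^2$ and $h$ is a real $C^r$ function. Let $B\eqdef DZ(0)$ and $H\eqdef D^2h(1)$.

\subsection{Perturbations}\label{ss.pert}
The orbit segment from $X$ to $T_1(X)$ contains a point outside $\overline U_P\cup\overline U_Q$, and so does the segment from $Y$ to $T_2(Y)$. Modifying $f$ only near these two points, we can perturb the two transitions independently. Precisely, there are neighbourhoods $U_X$ of $X$ and $U_Y$ of $Y$ such that, given maps $\rho_1$ and $\rho_2$ that are $C^r$ close to the identity near $T_1(X)$ and $T_2(Y)$, there is $g$ that is $C^r$ close to $f$ and satisfies
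\[
g=f \text{ on } U_P\cup U_Q,\qquad g^{N_1}=\rho_1\circ T_1 \text{ on } U_X,\qquad g^{N_2}=\rho_2\circ T_2 \text{ on } U_Y .
\]

\begin{lemma}\label{l.generic}
After an arbitrarily small $C^r$ perturbation within $\mathcal H^r(M)$, we can assume the following.
\begin{itemize}
\item[(G1)] For all $a,\nu\in\C$ with $a\ne0$ and $|\nu|=1$ there are integers $m,n\to+\infty$ such that $\alpha^m|\beta|^n\to a$ and $\beta^n/|\beta|^n\to\nu$.
\item[(G2)] The bilinear form $H$ is nondegenerate and $H(1,1)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a bump function equal to one near $P$, with support in $U_P$ and disjoint from the two orbit segments above. Compose $f$ with $(w,x)\mapsto(e^{\ve\chi(w,x)}w,x)$, where $\ve\in\C$ is small. This replaces $\alpha$ by $e^\ve\alpha$ and changes neither the local invariant manifolds nor the transitions near $X$ and $Y$. So (A)--(C) still hold. We can vary $\beta$ in the same way. Write
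\[
\alpha=|\alpha|e^{2\pi i\varphi},\qquad \beta=|\beta|e^{2\pi i\psi},\qquad |\beta|=|\alpha|^{-\vartheta}.
\]
We can thus assume that $1,\vartheta,\vartheta\varphi,\psi$ are rationally independent. By Kronecker's theorem, the sequence $n(\vartheta,\vartheta\varphi,\psi)$, $n\ge1$, is dense in $\R^3/\Z^3$. Given $a=|\alpha|^qe^{2\pi i\varphi_0}$ and $\nu=e^{2\pi i\psi_0}$, choose $n\to\infty$ along which this sequence tends to $(-q,\varphi_0-q\varphi,\psi_0)$, and let $m$ be the integer nearest to $n\vartheta+q$. Then $m-n\vartheta\to q$ and $m\varphi\to\varphi_0$ modulo one. This proves (G1).

Now make the choices of Section~\ref{ss.transitions} for the new map and compose $T_2$ with $\rho_2(z,y)=(z,y+\ve|z-1|^2)$. This adds $2\ve$ times the Euclidean inner product to $H$, which gives (G2) for every small real $\ve\ne0$.
\end{proof}

\section{Blender-horseshoes and the model map}\label{s.BH}

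\subsection{Blender-horseshoes}
Let $\Delta\eqdef[-3,3]^3$, with coordinates $(s,c,u)$. With $\theta\eqdef1/100$, consider the cones of vectors $v=(v_s,v_c,v_u)$
\begin{gather*}
\cC^\rs\eqdef\{|(v_c,v_u)|\le\theta|v_s|\},\qquad
\cC^\ru\eqdef\{|v_s|\le\theta|(v_c,v_u)|\},\\
\cC^\ruu\eqdef\{|(v_s,v_c)|\le\theta|v_u|\}.
\end{gather*}
A \emph{$\ruu$-disc} is a $C^1$ curve $D=\{(s(u),c(u),u):|u|\le3\}$ tangent to $\cC^\ruu$ and with $|s(u)|\le3$. Its \emph{height} is $\hgt D\eqdef c(0)$ and its \emph{slope} is the maximum of $|\frac{d}{du}(s,c)|$. Let $W\subset\Delta$ be a graph over $s\in[-3,3]$ tangent to $\cC^\rs$. The projections of $D$ and $W$ to the $(s,u)$-plane have exactly one common point. According to the sign of the difference of the $c$-coordinates over that point, $D$ is \emph{at the left} of $W$, meets $W$, or is \emph{at the right} of $W$.

We recall the definition from \cite[Section~3.2]{BD12} and \cite[Definition~2.3]{DPb}.

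\begin{defi}\label{d.BH}
Let $F\colon\Delta\to\R^3$ be a $C^1$ embedding. Its maximal invariant set $\Lambda_F$ is a \emph{blender-horseshoe} if (BH1)--(BH6) hold.
\begin{itemize}
\item[(BH1)] $F^{-1}(\{|u|\le3\})$ has two components $\cA_\pm$. They are contained in $\{|u|<3\}$ and their images are contained in $\{|s|<3\}$.
\item[(BH2)] On $\cA_\pm$, the derivative $DF$ strictly preserves $\cC^\ru$ and $\cC^\ruu$ and uniformly expands $\cC^\ru$. Its inverse strictly preserves and uniformly expands $\cC^\rs$.
\item[(BH3)] The sets $\cA_\pm\cap F^{-1}(\Delta)$ are the two components of $F^{-1}(\Delta)$, and they are contained in $\{|c|<3,\ |u|<3\}$.
\end{itemize}
These conditions make $\Lambda_F$ a hyperbolic horseshoe of index two, conjugate to the full shift on two symbols. The set $W^\rs_\loc(\Lambda_F)\eqdef\bigcap_{j\ge0}F^{-j}(\Delta)$ is the union of its local stable leaves, which are graphs over $s\in[-3,3]$ tangent to $\cC^\rs$. The local unstable leaves are graphs over $(c,u)\in[-3,3]^2$ tangent to $\cC^\ru$. Let $P_\pm\in\cA_\pm$ be the two fixed points and $W_\pm$ their local stable leaves. For a $\ruu$-disc $D\subset\Delta$, the sets $F_\pm(D)\eqdef F(D\cap\cA_\pm)$ are $\ruu$-discs. The \emph{superposition region} consists of the $\ruu$-discs \emph{in between}, that is, at the right of $W_-$ and at the left of $W_+$.
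\begin{itemize}
\item[(BH4)] A $\ruu$-disc that meets $W_-$ is disjoint from every $\ruu$-disc that meets $W_+$. Both are disjoint from $\{|c|=3\}$.
\item[(BH5)] $F_\pm(D)$ is on the same side of $W_\pm$ as $D$. If $D$ is not at the right of $W_-$, then $F_+(D)$ is at the left of $W_-$. If $D$ is not at the left of $W_+$, then $F_-(D)$ is at the right of $W_+$.
\item[(BH6)] If $D$ is in between, so is $F_-(D)$ or $F_+(D)$.
\end{itemize}
\end{defi}

\subsection{Occurrence of blender-horseshoes}
Our model is the map
\[
E(c,u)\eqdef\big(1,\ \tfrac32c-u,\ u^2-1\big).
\]
We regard maps of $(c,u)\in[-3,3]^2$ as maps on $\Delta$ that do not depend on $s$. Given such a map $G$, an embedding $F\colon\Delta\to\R^3$ is an \emph{$\ve$-stretching of $G$} if
\[
F=(\Phi_1,\Phi_2,K\Phi_3),\qquad \|\Phi-G\|_{C^1}<\ve,\qquad |K|>1/\ve,
\]
for some map $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ and some real number $K$. This is a $C^1$ open condition on $F$.

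\begin{lemma}\label{l.BH}
Let $\eta>0$ be small enough and let $F$ be an $\eta$-stretching of $E$. Then $\Lambda_F$ is a blender-horseshoe, and every $\ruu$-disc with height in $[-1,1]$ meets $W^\rs_\loc(\Lambda_F)$.
\end{lemma}

\begin{proof}
The constants in $O(\eta)$ are absolute. Write $(s',c',u')=F(s,c,u)$.

\smallskip\noindent\emph{Legs.}
For $(s,c,u')\in\Delta$, the equation $\Phi_3(s,c,u)=u'/K$ has exactly two solutions $u=\pm1+O(\eta)$, at which $\partial_u\Phi_3=\pm2+O(\eta)$. They form the two components $\cA_\pm$. On each one we can use $(s,c,u')\in\Delta$ as coordinates, and then
\begin{equation}\label{e.cross}
(s',c',u)=\big(1,\ \tfrac32c\mp1,\ \pm1\big)+O(\eta)\quad\text{in the $C^1$ norm.}
\end{equation}
This gives (BH1). Solving the middle equation for $c$, we parameterise $\cA_\pm\cap F^{-1}(\Delta)$ by $(s,c',u')\in\Delta$, through
\[
(s',c,u)=\big(1,\ \tfrac23(c'\pm1),\ \pm1\big)+O(\eta).
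\]
The right-hand side is a contraction of $\Delta$ into its interior. This is the usual Markov property. It gives (BH3) and $P_\pm=(1,\pm2,\pm1)+O(\eta)$.

\smallskip\noindent\emph{Cones.}
Let $v\ne0$ be a vector at a point of $\cA_\pm$ and let $v'=DF(v)$. Normalise so that $|v_s|+|v_c|+|v'_u|=1$. By \eqref{e.cross},
\[
v=(v_s,v_c,0)+O(\eta),\qquad v'=\big(0,\tfrac32v_c,v'_u\big)+O(\eta).
\]
If $v'\in\cC^\rs$, then $v'=O(\eta)$ and $v$ is within $O(\eta)$ of $\pm(1,0,0)$. If $v\in\cC^\ru$, then $|v_s|\le\theta|v_c|+O(\eta)$, so $|v_c|+|v'_u|>1/2$. Hence $v'$ makes an angle $O(\eta)$ with the plane $\{v_s=0\}$, and
\[
|v'|^2-2|v|^2\ge\big(\tfrac14-2\theta^2\big)v_c^2+(v'_u)^2-O(\eta)>0 .
\]
Finally, if $v\in\cC^\ruu$, the formula for $F$ gives $|(v'_s,v'_c)|<1.1\,|v_u|$ and $|v'_u|>1.9\,|K|\,|v_u|$. This proves (BH2) and shows that
\begin{equation}\label{e.slope}
\text{the discs $F_\pm(D)$ have slope less than $1/|K|$.}
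\end{equation}

\smallskip\noindent\emph{Positions of discs.}
By the first cone estimate, $W_\pm$ is within $O(\eta)$ of the line $\{c=\pm2,\ u=\pm1\}$. Along a $\ruu$-disc, $c$ differs from the height by at most $3\theta$. So $D$ is at the left of $W_\pm$ if $\hgt D<\pm2-0.1$, and at its right if $\hgt D>\pm2+0.1$. This gives (BH4). By \eqref{e.cross},
\begin{equation}\label{e.height}
\big|\hgt F_\pm(D)-\big(\tfrac32\hgt D\mp1\big)\big|<0.1 .
\end{equation}
The last two assertions of (BH5) follow, and so does the first one when $\hgt D$ is at distance at least $1/2$ from $\pm2$. For any other $D$ disjoint from $W_\pm$, translate it in the $c$-direction, away from $W_\pm$, until this distance is $1/2$. Since $F_\pm(D)$ meets $W_\pm$ only if $D$ does, neither disc changes side during the translation. This proves (BH5).

Let $D$ be in between. If $\hgt D\le0$, then $F_-(D)$ is at the right of $W_-$ by (BH5) and has height less than $1.1$ by \eqref{e.height}, so it is in between. If $\hgt D\ge0$, the same holds for $F_+(D)$. This proves (BH6).

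A $\ruu$-disc with height in $[-1,1]$ is in between. Applying (BH6) repeatedly, we get nested compact subarcs of it. Any point of their intersection has its forward orbit in $\Delta$.
\end{proof}

From now on we fix a small $\eta$ as in this lemma.

\subsection{Folds and tangencies}
Consider an embedded $C^1$ surface
\[
(\tau,u)\in[\tau_0,\tau_1]\times[-3,3]\ \longmapsto\ \big(s(\tau,u),c(\tau,u),u\big),
\]
whose curves $D_\tau$, obtained by fixing $\tau$, are $\ruu$-discs. We call it a \emph{$(d,\ve)$-fold} if all the $D_\tau$ have slope less than $\ve$ and height in $(-3/2,3/2)$, and
\[
\max_\tau\hgt D_\tau>d+\max\{\hgt D_{\tau_0},\hgt D_{\tau_1}\}.
\]

\begin{lemma}\label{l.fold}
Let $G=G(c,u)$ satisfy $\|G-E\|_{C^1}<\eta/2$ and let $d>0$. There is $\ve>0$ such that, for every $\ve$-stretching $F$ of $G$, every $(d,\ve)$-fold is tangent to some leaf of $W^\rs_\loc(\Lambda_F)$.
\end{lemma}

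\begin{proof}
We can assume that $d<0.1$ and $\ve<\eta/2$, so that Lemma~\ref{l.BH} applies to $F$. We first show that the image of a $(d,\ve)$-fold contains a $(d,\ve)$-fold.

The set $\{G_3=0\}$ consists of two graphs $u=u_\pm(c)$ that are $C^1$ close to $u=\pm1$. The maps $\phi_\pm(c)\eqdef G_2(c,u_\pm(c))$ are within $O(\eta)$ of $\frac32c\mp1$ in the $C^1$ norm. In particular, their derivatives are larger than $1.4$. Let $D\subset\Delta$ be a $\ruu$-disc of slope less than $\ve$. The height of $F_\pm(D)$ is the value of $\Phi_2$ at the point $(s,c,u)\in D\cap\cA_\pm$ where $\Phi_3=0$. At that point $c=\hgt D+O(\ve)$ and $u=u_\pm(c)+O(\ve)$. Thus
\begin{equation}\label{e.fine}
\hgt F_\pm(D)=\phi_\pm(\hgt D)+O(\ve),
\end{equation}
with an absolute constant.

Let $c_0$ be the maximal height in a $(d,\ve)$-fold. Restrict $\tau$ to an interval on which the heights fill $[c_0-d,c_0]$ and are equal to $c_0-d$ at both ends. Apply $F_+$ to these discs if $c_0\ge0$, and $F_-$ otherwise. By the implicit function theorem, the image surface is parameterised in a $C^1$ way by $(\tau,u')$. Its discs have slope less than $\ve$ by \eqref{e.slope} and height in $(-1.4,1.4)$ by \eqref{e.height}. By \eqref{e.fine}, its maximal height exceeds the heights at both ends by at least $1.4\,d-O(\ve)$. For small $\ve$ this is larger than $d$, so the image is a $(d,\ve)$-fold.

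Starting from a $(d,\ve)$-fold $S_0$, we thus get folds $S_j\subset\Delta$ with $S_{j+1}\subset F(S_j)$. At a parameter of maximal height, the tangent vector of the curve $\tau\mapsto(s(\tau,0),c(\tau,0),0)$ is a nonzero multiple of $(1,0,0)$. So each $S_j$ has a nonzero tangent vector in $\cC^\rs$. Pulling it back and using (BH2), we get $p_j\in S_0$ and a unit vector $v_j\in T_{p_j}S_0$ such that
\[
F^i(p_j)\in\Delta\quad\text{and}\quad DF^i(v_j)\in\cC^\rs\qquad\text{for } 0\le i\le j .
\]
An accumulation point $(p,v)$ has these properties for all $i\ge0$. Hence $p\in W^\rs_\loc(\Lambda_F)$, and $v\in T_pS_0$ is exponentially contracted. So $v$ spans the tangent line of the stable leaf through $p$.
\end{proof}

\section{The return maps}\label{s.return}

We return to the cycle and assume (G1) and (G2).

\subsection{Unfolding the tangency}
The map $a\mapsto\Im B(a\,\cdot)$ from $\C$ to the space of real-linear forms on $\C$ is real-linear and injective, hence an isomorphism. So for every $t\ge0$ there is a unique $a_t\in\C$ such that
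\begin{equation}\label{e.at}
\Im B\big(a_t(u+ic)\big)=\tfrac32c-tu\qquad\text{for all } c,u\in\R .
\end{equation}
It is nonzero and depends affinely on $t$. Taking $t=c=0$ and $u=1$, we see that $\zeta\eqdef B(a_0)$ is a nonzero \emph{real} number. By (G2), $b\eqdef\frac12H(\zeta,\zeta)\ne0$.

For small $t>0$ we translate the second transition, letting
\[
T_{2,t}\eqdef T_2-(0,bt^4),\qquad h_t\eqdef h-bt^4 .
\]
By \eqref{e.T2}, the map
\[
R_t(c,u)\eqdef T_{2,t}\big(w_Y+a_t(t^2u+it^3c),\,0\big),\qquad (c,u)\in[-3,3]^2,
\]
parameterises a piece of the graph of $h_t$. We rescale it by setting
\[
G_t\eqdef J_t\circ R_t,\qquad J_t(z,y)\eqdef\Big(\Re z,\ \frac{\Im z}{t^3},\ \frac{y}{bt^4}\Big).
\]

\begin{lemma}\label{l.taylor}
As $t\to0$, the maps $G_t$ converge to $E$ in the $C^1$ norm. For small $t>0$, the set $R_t((-3,3)^2)$ contains a point $(z_0,0)$ such that $Dh(z_0)z_0\ne0$ and the curve $\{h_t=0\}$ has nonzero curvature at $z_0$.
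\end{lemma}

\begin{proof}
Let $w=a_t(t^2u+it^3c)$. By \eqref{e.at}, $\Im Bw=t^3(\frac32c-u)$. Taylor's formula gives, in the $C^1$ norm with respect to $(c,u)$,
\[
Z(w)=1+Bw+O(t^4)=1+t^2\zeta u+O(t^3),\qquad h(Z(w))=bt^4u^2+o(t^4).
\]
Hence $G_t\to E$. In particular, the third component of $G_t$ vanishes at a point $(0,u_t)$ with $u_t\to1$. Let $(z_0,0)\eqdef R_t(0,u_t)$. Then $z_0=1+t^2\zeta+o(t^2)$, so
\[
t^{-2}Dh(z_0)\to\zeta\,H(1,\cdot).
\]
As $H(1,1)\ne0$, we get $Dh(z_0)z_0\ne0$. A unit vector $e$ tangent to $\{h_t=0\}$ at $z_0$ satisfies $H(1,e)\to0$. By (G2), $H$ does not vanish on the $H$-orthogonal line of $1$. Therefore $D^2h(z_0)(e,e)\ne0$ for small $t$, and the curvature is nonzero.
\end{proof}

We now \emph{fix} $t>0$, as small as we wish, such that Lemma~\ref{l.taylor} applies and $\|G_t-E\|_{C^1}<\eta/2$.

\subsection{Convergence of the return maps}
By (G1), there is a sequence of pairs $(m,n)$ going to infinity with
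\begin{equation}\label{e.times}
\alpha^m|\beta|^n\to a_t,\qquad \beta^n/|\beta|^n\to\omega,
\end{equation}
where $\omega$ is as in \eqref{e.T1}. We index this sequence by $n$, and all limits below are taken along it. Using Section~\ref{ss.pert}, let $g_n$ be equal to $f$ on $U_P\cup U_Q$ and satisfy
\[
g_n^{N_1}=T_1+(\alpha^{-m}w_Y,0)\ \text{ on } U_X,\qquad g_n^{N_2}=T_{2,t}\ \text{ on } U_Y .
\]
For small $t$ and large $n$, the diffeomorphism $g_n$ is as $C^r$ close to $f$ as we wish. Let $N\eqdef n+N_1+m+N_2$.

Given $(s,c,u)\in\R^3$, write $z=s+it^3c$ and define the affine isomorphisms
\[
\Theta_n(s,c,u)\eqdef\Big(\beta^nz,\ 1+\frac{|\beta|^nt^2u-\ell(\beta^nz)}{\kappa}\Big),
\qquad \Psi_n\eqdef L_Q^{-n}\circ\Theta_n .
\]
On compact sets and in the $C^1$ norm,
\begin{equation}\label{e.charts}
\Theta_n=X+O(|\beta|^n),\qquad \Psi_n(s,c,u)=(z,0)+O(|\sigma|^{-n}).
\end{equation}
The needle $\Psi_n(\Delta)$ is contained in $U_Q$, and $g_n^n\circ\Psi_n=\Theta_n$ on $\Delta$.

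\begin{prop}\label{p.return}
The maps $g_n^N\circ\Psi_n$ converge to $R_t$ in $C^1(\Delta)$. For every $\ve>0$ and all large $n$, the return map $F_n\eqdef\Psi_n^{-1}\circ g_n^N\circ\Psi_n$ is an $\ve$-stretching of $G_t$.
\end{prop}

\begin{proof}
Let $w_n\eqdef\alpha^m\,(w\circ g_n^{N_1}\circ\Theta_n)$. By \eqref{e.T1} and \eqref{e.charts},
\[
w_n=w_Y+\alpha^m\big(|\beta|^nt^2u+i\Im(\beta^nz/\omega)+O(|\beta|^{2n})\big).
\]
So \eqref{e.times} gives
\begin{equation}\label{e.wn}
w_n\to w_Y+a_t(t^2u+it^3c)\qquad\text{in $C^1$ on compact subsets of $\R^3$.}
\end{equation}
Thus on $\Delta$ the map $L_P^m\circ g_n^{N_1}\circ\Theta_n=(w_n,O(|\lambda|^m))$ takes values in $U_Y$, and it coincides with $g_n^{m+N_1+n}\circ\Psi_n$. Composing with $T_{2,t}$ proves the first assertion.

For the second one, note that
\[
\Psi_n^{-1}(z,y)=\Big(\Re z,\ \frac{\Im z}{t^3},\ K_n\,\frac{y-\sigma^{-n}\big(1-\kappa^{-1}\ell(\beta^nz)\big)}{bt^4}\Big),
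\qquad K_n\eqdef\frac{\kappa bt^2\sigma^n}{|\beta|^n}.
\]
We have $|K_n|\to\infty$. Once the factor $K_n$ is removed, this affine map converges to $J_t$.
\end{proof}

By Lemma~\ref{l.BH}, for large $n$ the set $\Lambda_n\eqdef\Psi_n(\Lambda_{F_n})$ is a blender-horseshoe of $g_n^N$ of index two. Let $O_n$ be the $g_n$-orbit of its periodic point $\Psi_n(P_+)$. From now on, invariant manifolds refer to $g_n$.

\subsection{The two-dimensional unstable manifolds}
By construction, $W^\ru(P)$ contains the graph of $h_t$ over a neighbourhood of $z_0$.

The local unstable leaf of $P_+$ is a graph over $(c,u)\in[-3,3]^2$ with slope at most $\theta$. As $R_t$ does not depend on $s$, Proposition~\ref{p.return} shows that the images of these graphs under $g_n^N\circ\Psi_n$ converge to $R_t$ in the $C^1$ norm. Hence there is a disc $V\subset\C$ centred at $z_0$ and independent of $n$ such that
\begin{equation}\label{e.graph}
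\text{$W^\ru(O_n)$ contains the graph of a function $h_n$, with $h_n\to h_t$ in $C^1(V)$.}
\end{equation}

Fix a short compact arc $\gamma$ of $\{h_t=0\}$ inside $V$, with $z_0$ as an interior point and with $Dh\neq0$ along it. By Lemma~\ref{l.taylor}, $\gamma$ is transverse at $z_0$ to the radial line $\R z_0$, and we can assume that $z_0$ is not on the line through the endpoints of $\gamma$. For $k\in\Z$ consider the cylinder
\[
\Sigma_k\eqdef\{(s,c,u)\in\R^3:\ s+it^3c\in\beta^k\gamma\}.
\]

\begin{lemma}\label{l.cylinder}
Fix $k\in\Z$ and $u_0>0$, and let $\Sigma\eqdef\Sigma_k\cap\{|u|\le u_0\}$. Both $\Theta_n^{-1}(W^\ru(P))$ and $\Theta_n^{-1}(W^\ru(O_n))$ contain surfaces, parameterised by $\gamma\times[-u_0,u_0]$ with $u$ as second parameter, that converge to $\Sigma$ in the $C^1$ topology. If $\beta^k\gamma\subset\{|z|<t^3\}$, the same holds with $\Psi_n$ in place of $\Theta_n$.
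\end{lemma}

\begin{proof}
For $p$ in a small neighbourhood of $\Sigma$, \eqref{e.charts} gives
\[
g_n^{-n-k}(\Theta_n(p))=L_Q^{-k}(\Psi_n(p))=\big(\beta^{-k}z,\ y_n(p)\big),\qquad y_n\to0\ \text{ in } C^1 .
\]
By \eqref{e.graph}, $\Theta_n(p)\in W^\ru(O_n)$ whenever $h_n(\beta^{-k}z)-y_n(p)=0$. The left-hand side converges in $C^1$ to $h_t(\beta^{-k}z)$, which vanishes on $\Sigma$ and has nonzero derivative in $z$ there. The implicit function theorem provides the surfaces. For $W^\ru(P)$, replace $h_n$ by $h_t$. Under the last hypothesis $\Psi_n(p)\in U_Q$, so $\Psi_n(p)=g_n^{-n}(\Theta_n(p))$ lies in the same unstable manifold.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

We check that $g=g_n$ and $\Lambda_g=\Lambda_n$ satisfy (i)--(iii) for all large $n$. Note that $P_g=P$ and $Q_g=Q$. We use three cylinders $\Sigma_k$, each chosen independently of $n$. By (G1), the directions $\beta^k/|\beta|^k$, with $k$ larger than any given number, are dense in the unit circle.

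\subsection{The robust cycle}
Since $h_t(z_0)=0$ and $Dh_t(z_0)\ne0$, for large $n$ the graph in \eqref{e.graph} meets $W^\rs_\loc(Q)=\{y=0\}$ transversely. This intersection of $W^\ru(\Lambda_n)$ and $W^\rs(Q)$ persists under $C^1$ perturbations.

The map $\Psi_n$ sends the $\ruu$-disc $\{s=c=0\}\cap\Delta$ into $W^\ru_\loc(Q)=\{z=0\}$. Let $g'$ be $C^1$ close enough to $g_n$. In the chart $\Psi_n$, its $N$-th iterate is still an $\eta$-stretching of $E$, and $W^\ru(Q_{g'})$ contains a $\ruu$-disc with height close to $0$. By Lemma~\ref{l.BH}, this disc meets the stable set of the continuation of $\Lambda_n$. This proves (i).

\subsection{The homoclinic relation}
Choose $k>0$ such that $\beta^k\gamma\subset\{|z|<t^3\}$ and the tangent vector $e$ of $\beta^k\gamma$ at $\beta^kz_0$ satisfies $|\Im e|>|\Re e|$. Over $\beta^kz_0$, the cylinder $\Sigma_k$ contains a straight $\ruu$-disc with height in $(-1,1)$. Along this disc, the tangent plane of $\Sigma_k$ contains no nonzero vector of $\cC^\rs$. By Lemma~\ref{l.cylinder}, for large $n$ the surface $\Psi_n^{-1}(W^\ru(P))$ contains a $\ruu$-disc with the same two properties. By Lemma~\ref{l.BH}, that disc meets a local stable leaf of $\Lambda_{F_n}$. The leaf is tangent to $\cC^\rs$, so $W^\ru(P)$ meets $W^\rs(\Lambda_n)$ transversely.

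For the other intersection, observe that the zeros of $w_n$ belong to $\Theta_n^{-1}(W^\rs(P))$. The limit in \eqref{e.wn} is a submersion whose zero set is a line $\mathcal L=\{c=c_*,\ u=u_*\}$. Hence $\Theta_n^{-1}(W^\rs(P))$ contains curves converging in the $C^1$ topology to any given compact segment of $\mathcal L$.

Let $j\to+\infty$ with $\beta^j/|\beta|^j\to z_0/|z_0|$. The lines $\beta^j\{\Im z=t^3c_*\}$ converge to the radial line $\R z_0$. So one of them crosses $\gamma$ transversely at an interior point. For this $j$, the line $\mathcal L$ crosses $\Sigma_{-j}$ transversely. By Lemma~\ref{l.cylinder} with $k=-j$, the manifolds $W^\rs(P)$ and $W^\ru(O_n)$ meet transversely for large $n$. This proves (ii).

\subsection{The robust homoclinic tangency}
Let $z_-$ and $z_+$ be the endpoints of $\gamma$. Since $z_-,z_0,z_+$ are not collinear, the unit complex numbers $\nu$ for which $\Im(\nu z_0)$ is larger than both $\Im(\nu z_\pm)$ form a nonempty open set. So there is $k>0$ such that
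\[
\beta^k\gamma\subset\{|z|<t^3\},\qquad \Im(\beta^kz_0)>\max\{\Im(\beta^kz_-),\Im(\beta^kz_+)\}.
\]
Then there is $d>0$ such that $\Sigma_k\cap\Delta$ is a $(d,\ve)$-fold for every $\ve>0$. Take the $\ve$ given by Lemma~\ref{l.fold} for $G_t$ and $d$. For large $n$, Proposition~\ref{p.return} shows that $F_n$ is an $\ve$-stretching of $G_t$, and Lemma~\ref{l.cylinder} shows that $\Psi_n^{-1}(W^\ru(O_n))$ contains a $(d,\ve)$-fold.

Both properties are given by strict inequalities, and the fold lies in a compact part of the unstable manifold of a periodic orbit. They therefore hold for all diffeomorphisms $C^1$ close enough to $g_n$. By Lemma~\ref{l.fold}, for each of these diffeomorphisms the unstable manifold of the continuation of $O_n$ is tangent to a stable leaf of the continuation of $\Lambda_n$. This proves (iii) and completes the proof of Theorem~\ref{t.main}. \qed

\begin{thebibliography}{99}

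\bibitem{AA} S.~Aubry and G.~Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D \textbf{43} (1990), 199--219.

\bibitem{BD96} C.~Bonatti and L.~J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. (2) \textbf{143} (1996), 357--396.

\bibitem{BD08} C.~Bonatti and L.~J. D\'iaz, \emph{Robust heterodimensional cycles and $C^1$-generic dynamics}, J. Inst. Math. Jussieu \textbf{7} (2008), 469--525.

\bibitem{BD12} C.~Bonatti and L.~J. D\'iaz, \emph{Abundance of $C^1$-robust homoclinic tangencies}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5111--5148.

\bibitem{BDK} C.~Bonatti, L.~J. D\'iaz, and S.~Kiriki, \emph{Stabilization of heterodimensional cycles}, Nonlinearity \textbf{25} (2012), 931--960.

\bibitem{DN} R.~Devaney and Z.~Nitecki, \emph{Shift automorphisms in the H\'enon mapping}, Comm. Math. Phys. \textbf{67} (1979), 137--146.

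\bibitem{DKS} L.~J. D\'iaz, S.~Kiriki, and K.~Shinohara, \emph{Blenders in centre unstable H\'enon-like families: with an application to heterodimensional bifurcations}, Nonlinearity \textbf{27} (2014), 353--378.

\bibitem{DNP} L.~J. D\'iaz, A.~Nogueira, and E.~R. Pujals, \emph{Heterodimensional tangencies}, Nonlinearity \textbf{19} (2006), 2543--2566.

\bibitem{DPb} L.~J. D\'iaz and S.~A. P\'erez, \emph{Blender-horseshoes in center-unstable H\'enon-like families}, arXiv:1804.02577.

\bibitem{DPa} L.~J. D\'iaz and S.~A. P\'erez, \emph{H\'enon-like families and blender-horseshoes at non-transverse heterodimensional cycles}, arXiv:1806.06409.

\bibitem{DP} L.~J. D\'iaz and S.~A. P\'erez, \emph{Nontransverse heterodimensional cycles: stabilisation and robust tangencies}, arXiv:2011.08926.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

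\bibitem{Li} D.~Li, \emph{$C^1$-robust homoclinic tangencies}, arXiv:2406.12500.

\bibitem{LT} D.~Li and D.~Turaev, \emph{Persistence of heterodimensional cycles}, Invent. Math. \textbf{236} (2024), 1413--1504; arXiv:2105.03739.

\bibitem{New} S.~E. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 101--151.

\bibitem{Pal} J.~Palis, \emph{A global view of dynamics and a conjecture on the denseness of finitude of attractors}, Ast\'erisque \textbf{261} (2000), 335--347.

\end{thebibliography}

\end{document}
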